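\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\CW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ol}{\overline}
\newcommand{\Alg}{\mathtt{Alg}}
\newcommand{\dgar}{\mathtt{dgart}^{\leq 0}}
\newcommand{\Wfl}{\CW^{\mathrm{fl}}}
\newcommand{\cdef}{\mathcal{D}\mathit{ef}}
\newcommand{\cdel}{\mathcal{D}\mathit{el}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\newenvironment{stat}[1]{\textbf{#1.}\ \itshape}{\par}

\begin{document}

\title[Deformations of sheaves without descent]
{Deformations of sheaves of algebras without descent}
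\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Hinich's theorem that the formal deformations of
a sheaf of operad algebras are governed by its tangent dg Lie algebra. The
space of deformations and the Maurer--Cartan space are joined by a
correspondence with contractible fibers. The argument works on any site, for
any operad, and for any algebra whose cohomology sheaves are bounded above.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}
Let $X$ be a site, $k$ a field of characteristic zero, $\CO$ a sheaf of dg
operads over $k$, and $A$ a sheaf of $\CO$-algebras. In~\cite{H} Hinich
attaches to $A$ a deformation functor $\cdef_A$ on artinian dg algebras and a
dg Lie algebra $T_A$. His main theorem \cite[3.5.5]{H} identifies $\cdef_A$
with the simplicial Deligne groupoid $\cdel_{T_A}$. The aim of this note is to
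give a simpler proof.

The Lie algebra is defined as follows. Take a fibrant cofibrant presheaf of
algebras $P$ weakly equivalent to $A$, and let $\CT$ be the presheaf
$U\mapsto\Der(P|_U,P|_U)$. For a hypercover $V_\bullet$ of $X$ put
$$T_A=\Tot\{n\mapsto\Hom(V_n,\CT)\}.$$
The Lie algebra $T=\Der(P,P)$ of global sections of $\CT$ maps to $T_A$.

\subsection{Main result}

We prove the following in~\ref{main}.

\medskip
\begin{stat}{Theorem}
Suppose that the cohomology sheaves of $A$ vanish in all sufficiently large
degrees.

1. The functors $\cdef_A$ and $\cdel_T$ are equivalent.

2. Let $V_\bullet$ be a hypercover such that
\begin{equation}\tag{$*$}
U\times V_n\text{ is a coproduct of representables for all }U\in X,\ n\geq0.
\end{equation}
Then $T\to T_A$ is a quasi-isomorphism, and $\cdef_A$ is equivalent to
$\cdel_{T_A}$.
\end{stat}

\subsubsection{The assumptions}
In~\cite{H} the site has enough points and a finite dimensional hypercover,
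$\CO$ is non-positively graded, and $H^i(U,A)=0$ for all $U\in X$ and $i>0$.
The last condition implies ours by sheafification. The other three are not
needed. For the failure of the construction without any bound on $A$, see
\cite[2.2]{H2}.

\subsubsection{The condition $(*)$}
\label{star}
This condition concerns the recipe for $T_A$ and does not restrict the
deformation problem. It holds for every hypercover if $X$ has binary products,
and this can always be arranged: close the image of $X$ in its topos under
finite products \cite[IV.1.2.1]{SGA}. The topos is unchanged, and so are
$\cdef_A$ and our assumption on $A$.

Some such condition is used tacitly in~\cite{H}. The independence of $T_A$
from $V_\bullet$ rests there on Lemma~1.6.3, by which tensor products of
cofibrant complexes are cofibrant. This can fail on a site without products,
and then the formula for $T_A$ can give a wrong answer. An example satisfying
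all the stated assumptions of \cite[3.5.5]{H} is given in~\ref{counter}. Thus
$(*)$ cannot be dropped from part~2. Part~1 gives a correct Lie algebra on
every site.

\subsection{The method}

For an artinian base $(R,\fm)$, consider the space of triples
$$(B,\ z,\ f),$$
where $B$ is a cellular deformation of $P$ over $R$, $z$ is a Maurer--Cartan
element of $\fm\otimes T$, and $f:B\to(R\otimes P,d+z)$ is a map of
deformations. If $z$ is fixed, $(B,f)$ is just a resolution of a given algebra,
and resolutions form a contractible category. If $B$ is fixed, one solves for
$z$ and $f$ together, order by order. The obstructions lie in the cone of the
quasi-isomorphism $T\to\Der(k\otimes_RB,P)$, so the solutions form a
contractible space as well. Hence the space of triples is equivalent both to
the space of all $z$ and to the space of all $B$.

The proof in~\cite{H} first treats sites with a final object, by a fibration
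lemma in a model category of simplicial categories. It then glues, using
descent for sheaves of algebras, descent for Deligne groupoids~\cite{H1}, and
the behavior of modules of differentials under restriction. None of these steps
occurs here. We never compute mapping spaces between deformations, so we need
not know whether $(R\otimes P,d+z)$ is cofibrant or fibrant. It only has to be
flat, and flatness is a local property.

\subsection{Structure of the sections}

Section~\ref{sec:models} constructs the model structure needed to define $P$
and proves one lemma on derivations and one on flatness.
Section~\ref{sec:def} proves the theorem, and Section~\ref{sec:ex} has two
examples. The standard simplicial results we quote are stated in
Appendix~\ref{app}. No result of~\cite{H} is assumed.

\subsection{Notation}

Sites are small, and $\otimes$ means $\otimes_k$. Unless said otherwise, a
\emph{complex} is an unbounded cochain complex of presheaves of $k$-vector
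spaces on $X$. We write $kU$ for the linear span of a presheaf of sets $U$,
$M^a$ for the sheafification of $M$, and $\Hom^\bullet(M,N)$ for the complex of
vector spaces formed by the global graded maps. A \emph{weak equivalence} is a
map inducing isomorphisms of cohomology sheaves. A complex is \emph{acyclic} if
these sheaves vanish. ``Pointwise'' means ``over each $U\in X$''. By the
K\"unneth formula, $M\otimes N$ is acyclic whenever $M$ is.

The category $\dgar(k)$ consists of the finite dimensional non-positively graded
commutative dg algebras $R=k\oplus\fm$ with $\fm$ a nilpotent dg ideal.
$\Alg(R)$ is the category of presheaves of $R\otimes\CO$-algebras, and
$\ol M=k\otimes_RM$. Objects of $\Alg(k)$ are viewed in $\Alg(R)$ through
$R\to k$. The nerve is denoted by $\CN$; nerves of large categories are taken
in a larger universe. $\Omega(K)$ is the algebra of polynomial forms on a
simplicial set $K$, and $\Omega_n=\Omega(\Delta^n)$. Finally, $\MC(\fg)$ is the
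set of $z\in\fg^1$ with $dz+\frac12[z,z]=0$.

\subsection{Relation to other works}

Deforming an algebra by perturbing the differential of a resolution is an idea
of Halperin, Schlessinger and Stasheff~\cite{HS,SS}. The theorem for the
one-point site is due to Hinich~\cite{H2}. The model structure, Lemma~\ref{der}
and Lemma~\ref{flat}(1) are in substance from~\cite{H}. We reprove them,
replacing hypercovers by a cardinality argument of the kind used in~\cite{J}.

The closest later work is that of Manetti and Meazzini~\cite{MM}, who also use
global derivations and avoid descent. They treat diagrams of commutative
algebras over a direct category, and hence separated Noetherian schemes of
finite dimension. Their functor is set-valued: it corresponds to the set of
components of our category $\CD_P(R)$. Over a point, Nuiten~\cite{N} treats
commutative algebras through formal moduli problems, and Pridham~\cite{P}
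removes boundedness by passing to contraderived deformations.

The study of nerves of weak equivalences by means of resolutions and Quillen's
Theorem~B goes back to Dwyer and Kan~\cite{DK3} and to Rezk~\cite{R}; see
also~\cite{Y}. The induction in Lemma~\ref{key} is the usual obstruction
calculus, as in~\cite{GM}. What we have not seen elsewhere is the use of the
space of triples to make the whole comparison at once.

\section{Models for sheaves of algebras}
\label{sec:models}

\subsection{Cells}
\label{cells}

To \emph{attach a cell} to a complex or to an algebra is to adjoin freely a
section $x$ over some $U\in X$, with $dx$ a prescribed cycle. \emph{Cell
complexes} and \emph{cell algebras} are built from the initial object by a
well-ordered sequence of attachments. If the differential is forgotten, a cell
algebra is free on its cells. Base change preserves cell algebras.

The small object argument provides a functor $Q$ from $\Alg(R)$ to cell
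algebras, together with a natural pointwise surjective pointwise
quasi-isomorphism $QB\to B$.

\subsection{Model structure}

Call a complex $M$ \emph{local} if $\Hom^\bullet(K,M)$ is exact for every
acyclic cell complex $K$.

\subsubsection{}\label{model}
\begin{stat}{Proposition}
$\Alg(k)$ has a model structure with the weak equivalences defined above and
with cofibrations generated by cell attachments. Its fibrations are the
pointwise surjections with local kernel.
\end{stat}

This is the structure of~\cite{H}, since it has the same cofibrations and weak
equivalences.

\begin{proof}
Let $F$ be the free algebra functor. Call $F(K)\to F(L)$ \emph{elementary} if
$L$ is obtained from a cell complex $K$ by attaching cells and $L/K$ is acyclic.
Fix an infinite cardinal $\kappa\geq|k|,|\operatorname{Mor}X|$. Let $J$ be the
set of elementary maps in which $L$ has at most $\kappa$ cells. By the
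recognition theorem \cite[2.1.19]{Ho}, the following two claims give a model
structure whose acyclic cofibrations are generated by $J$.

(a) \emph{Any pushout $B\to B'$ of an elementary map is a weak equivalence.}
Filter $B'$ by the degree in the new generators. The zeroth term is $B$. The
$n$-th quotient is $E_n\otimes_{S_n}(L/K)^{\otimes n}$, where $S_n$ is the
symmetric group and $E_n$ is the part of $B\sqcup F(k^n)$ linear in each of the
$n$ generators. For $n>0$ it is acyclic, being a direct summand of
$E_n\otimes(L/K)^{\otimes n}$.

(b) \emph{A weak equivalence $p$ with the right lifting property for $J$ is a
pointwise surjective pointwise quasi-isomorphism.}
Lifting against $0\to\cone(\id_{kU[n]})$ gives surjectivity, so $M=\ker p$ is
acyclic. A cycle $c\in M(U)$ is a map $K_0=kU[n]\to M$. Given $K_i\to M$, extend
it to $K_{i+1}\to M$ by attaching a cell to kill $y|_{W'}$, for every cycle
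$y\in K_i(W)$ and every arrow $W'\to W$ along which the image of $y$ in $M$
becomes a boundary. For each $y$ these arrows cover $W$. Hence $K=\bigcup K_i$
is acyclic, and it has at most $\kappa$ cells. The lifting property extends
$K\to M$ to $\cone(\id_K)$, so $c$ is a boundary.

It remains to identify the fibrations. By (a), a fibration lifts against all
elementary maps. Taking $L=\cone(\id_K)$ shows that its kernel is local.
Conversely, let $p$ be pointwise surjective with local kernel $M$. A lifting
problem for $K\to L$ has a solution $g$ in graded maps. Then $dg-gd$ is a cycle
of the exact complex $\Hom^\bullet(L/K,M)$, and subtracting a primitive from $g$
solves the problem.
\end{proof}

\subsection{Derivations}

For a map $B\to C$ in $\Alg(k)$ and a $C$-module $M$, let
$\Der(B,M)\subset\Hom^\bullet(B,M)$ be the subcomplex of $\CO$-derivations.

\subsubsection{}\label{der}
\begin{stat}{Lemma}
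1. If $M$ is local, $\Der(-,M)$ takes weak equivalences between cofibrant
algebras over $C$ to quasi-isomorphisms.

2. If $M$ is pointwise exact and $B$ is cofibrant, $\Der(B,M)$ is exact.
\end{stat}

\begin{proof}
Consider the surjection of split square-zero extensions
$$\pi_n:C\oplus\cone(\id_{M[n-1]})\to C\oplus M[n],$$
with kernel $M[n-1]$. Maps over $C$ from $B$ to its source are the elements of
$\Der^{n-1}(B,M)$. Maps to its target are the cycles of $\Der^n(B,M)$, and
$\pi_n$ induces the differential. So a map $B'\to B$ over $C$ that lifts against
all $\pi_n$ induces a surjective quasi-isomorphism $\Der(B,M)\to\Der(B',M)$.

In case 1 the $\pi_n$ are fibrations. Thus acyclic cofibrations go to
quasi-isomorphisms, and Ken Brown's lemma \cite[1.1.12]{Ho} applies. In case 2
the $\pi_n$ are acyclic fibrations, and we take $B'$ to be initial.
\end{proof}

\subsection{Flatness}

Let $M$ be a presheaf of dg $R$-modules. Call it \emph{flat} if $N\otimes_RM$ is
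acyclic for every exact dg $R$-module $N$. This depends only on $M^a$. Call it
\emph{graded free} if $M\cong R\otimes\ol M$ as a presheaf of graded
$R$-modules. In that case $-\otimes_RM$ is an exact functor, and $N\otimes_RM$
has a natural finite filtration with quotients
\begin{equation}\label{gr}
(\fm^jN/\fm^{j+1}N)\otimes\ol M .
\end{equation}

\subsubsection{}\label{flat}
\begin{stat}{Lemma}
1. Cell algebras over $R$ are graded free and flat.

2. If $M$ is graded free and the cohomology sheaves of $\ol M$ vanish above some
degree $a$, then $M$ is flat.

3. Every functor $N\otimes_R-$ preserves weak equivalences of flat modules.

4. A map $f$ of flat graded free modules is a weak equivalence if and only if
$\ol f$ is.
\end{stat}

\begin{proof}
1. As a graded module, a cell algebra is $\bigoplus_\mu R\otimes F_\mu$, where
$F_\mu$ is the part of the free $\CO$-algebra of multidegree $\mu$ in the cells.
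Well-order the multidegrees by comparing them at the last cell where they
differ. The attaching maps lower $\mu$, so we get a filtration by dg submodules
with quotients $R\otimes F_\mu$. After tensoring with an exact $N$, the
quotients $N\otimes F_\mu$ are acyclic.

2. Let $N$ be exact. Its truncations $\tau^{\leq b}N$ are submodules, as $R$ is
non-positively graded. The module $L=\tau^{\leq b}N/\tau^{\leq b-1}N$ consists
of an isomorphism $d:L^{b-1}\to L^b$ of $R^0$-modules. So does each quotient of
the finite filtration $(\fm^0)^jL$. On these quotients $\fm$ acts by zero,
because $d(rx)=(dr)x=0$ for $r\in\fm^{-1}$ and $x$ of degree $b$. They are thus
exact complexes of vector spaces, and $L\otimes_RM$ is acyclic.

It follows that $(\tau^{\leq b}N)\otimes_RM\to N\otimes_RM$ is a weak
equivalence for every $b$. By~(\ref{gr}) its source has no cohomology sheaves
above degree $a+b$. Now let $b\to-\infty$.

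3. Choose a semi-free resolution $N'\to N$. The functor $N'\otimes_R-$ preserves
all weak equivalences, and $N'\otimes_RM\to N\otimes_RM$ is a weak equivalence
for flat $M$.

4. Use part 3 with $N=k$ in one direction, and (\ref{gr}) with $N=R$ in the
other.
\end{proof}

\section{Deformations}
\label{sec:def}

\subsection{Deformation functor}

\subsubsection{}
Let $\Wfl(R)$ be the category of $R$-flat sheaves of $R\otimes\CO$-algebras and
their weak equivalences. In \cite[3.1.4]{H}, $\cdef_A(R)$ is the homotopy fiber
at $A$ of the map of simplicial groupoids obtained from $\Wfl(R)\to\Wfl(k)$ by
Dwyer--Kan localization at all arrows. By~\ref{DK} we may pass to nerves and
write
$$\cdef_A(R)=\operatorname{hofib}_A\bigl(\CN\Wfl(R)\to\CN\Wfl(k)\bigr).$$
By~\ref{deligne} we may likewise replace $\cdel_\fg(R)$ by the simplicial set
$$\Sigma_\fg(R):\ n\mapsto\MC(\fm\otimes\Omega_n\otimes\fg).$$
An \emph{equivalence} of functors on $\dgar(k)$ is a chain of natural weak
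equivalences.

\subsubsection{Conventions}
Flatness of unbounded complexes is not spelled out in~\cite{H}. Any condition
stronger than ours which is stable under base change and holds for sheafified
cell algebras can be used instead, with no change in what follows.

We treat base change as strictly functorial. As usual, this is achieved by
presenting an algebra over $R$ as a pair $(R_0\to R,\,B_0)$ standing for
$R\otimes_{R_0}B_0$.

\subsection{The category of deformations}

For $C\in\Alg(k)$ let $\CD_C(R)$ be the category of pairs $(B,q)$, where $B$ is
a cell algebra over $R$ and $q:\ol B\to C$ is a weak equivalence. We also view
$q$ as a map $B\to C$ in $\Alg(R)$. The morphisms are the weak equivalences
over $C$.

\subsubsection{}\label{comma}
\begin{stat}{Proposition}
If $C$ is weakly equivalent to $A$, then $\cdef_A$ is equivalent to $\CN\CD_C$.
\end{stat}

\begin{proof}
Let $\CC(R)$ be the category of cell algebras over $R$ and weak equivalences,
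and let $\CW$ be the category of all weak equivalences in $\Alg(k)$. By
Lemma~\ref{flat} we have a reduction functor $\beta:\CC(R)\to\CW$ and
sheafification functors $\CC(R)\to\Wfl(R)$ and $\CW\to\Wfl(k)$. The last two
have homotopy inverse $Q$, because of the natural weak equivalences $(QB)^a\to B$
for a sheaf $B$, and $B\leftarrow QB\to Q(B^a)$ for a presheaf $B$. Fix a path
from $A$ to $C$ in $\CN\CW$. Then $\cdef_A(R)$ is naturally equivalent to the
homotopy fiber of $\CN\beta$ at $C$.

Now $\CD_C=\CD_C(R)$ is the comma category $\beta/C$. By Theorem~B
(see~\ref{quillen}) it suffices to show that every weak equivalence
$p:C\to C'$ in $\Alg(k)$ induces a homotopy equivalence
$p_*:\CD_C\to\CD_{C'}$.

Suppose first that $p$ is pointwise surjective. For $B\in\CD_{C'}$ the
projection $B\times_{C'}C\to B$ is surjective with acyclic kernel. So
$GB=Q(B\times_{C'}C)$ maps to $B$ by a weak equivalence, and $GB\in\CD_C$ by
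Lemma~\ref{flat}(4). This gives a natural transformation $p_*G\to\id$. For
$B\in\CD_C$ the graph $B\to B\times_{C'}C$ gives natural maps
$B\leftarrow QB\to Gp_*B$. Thus $G$ is a homotopy inverse of $p_*$.

For general $p$ put
$C''=\{(c,\omega)\in C\times(\Omega_1\otimes C'):\omega(0)=p(c)\}$.
The maps $r:(c,\omega)\mapsto c$ and $s:(c,\omega)\mapsto\omega(1)$ are
pointwise surjective weak equivalences. The map $i:c\mapsto(c,1\otimes p(c))$
satisfies $ri=\id$ and $si=p$. Hence $i_*$, and then $p_*$, is a homotopy
equivalence.
\end{proof}

\subsection{Lifting lemma}

In this subsection $P\in\Alg(k)$ is fibrant and cofibrant, its cohomology
sheaves are bounded above, and $T=\Der(P,P)$.

\subsubsection{}
Let $\fn$ be a nilpotent non-unital commutative dg algebra, in arbitrary
degrees, with a homomorphism $\fm\to\fn$. The main example is
$\fn=\fm\otimes\Omega_n$. An element $z\in\MC(\fn\otimes T)$ defines an algebra
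$$P_z=\bigl((k\oplus\fn)\otimes P,\ d+z\bigr)\in\Alg(R)$$
with a projection to $P$. For $(B,q)\in\CD_P(R)$ put
$$S_B(\fn)=\{(z,f):\ z\in\MC(\fn\otimes T),\
f:B\to P_z\text{ a map in $\Alg(R)$ over }P\}.$$
Let $S_B$ be the simplicial set $n\mapsto S_B(\fm\otimes\Omega_n)$.

\subsubsection{}\label{key}
\begin{stat}{Lemma}
$S_B$ is a contractible Kan complex.
\end{stat}

\begin{proof}
We must extend any map $\partial\Delta^n\to S_B$, $n\geq0$, to $\Delta^n$. The
functor $\fn\mapsto S_B(\fn)$ preserves finite limits, so this means that
$$S_B(\fm\otimes\Omega_n)\to S_B(\fm\otimes\Omega(\partial\Delta^n))$$
is onto. Let $\Omega^\circ$ be the kernel of the surjection
$\Omega_n\to\Omega(\partial\Delta^n)$. We lift through the quotients of
$\fm\otimes\Omega_n$ by the ideals $\fm^j\otimes\Omega^\circ$, one at a time. It
is therefore enough to prove that $S_B(\fn)\to S_B(\fn/I)$ is onto when
$\fn I=0$ and $I$ has finite dimensional cohomology; in our case
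$I=(\fm^j/\fm^{j+1})\otimes\Omega^\circ$.

Composition with $q$ gives a map of complexes
$$\rho:I\otimes T\to\Der(\ol B,I\otimes P).$$
It is a quasi-isomorphism. Indeed, both sides make sense for any complex of
vector spaces $I$ and respect homotopy equivalences, shifts and finite sums.
So we may take $I=k$, which is Lemma~\ref{der}(1).

Take an element of $S_B(\fn/I)$. Lift its first component to any
$z\in(\fn\otimes T)^1$. Lift its second component to a map
$f:B\to(k\oplus\fn)\otimes P$ of graded $R\otimes\CO$-algebras, by lifting the
images of the cells. The errors
$$u=dz+\tfrac12[z,z],\qquad v=(d+z)f-fd$$
vanish modulo $I$. Thus $u\in(I\otimes T)^2$, and $v$ is an $R$-linear
derivation along $f$ with values in $I\otimes P$. As $\fn I=0$, this says that
$v\in\Der^1(\ol B,I\otimes P)$. Write $\delta$ for the differential of the
latter complex. Using $\fn I=0$ again, we find
$$du=-[z,u]=0,\qquad \delta v=(d+z)v+vd=(d+z)^2f=\rho(u).$$
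So $(u,v)$ is a cycle in the cone of $\rho$. The cone is exact, hence
$$u=da,\qquad v=\rho(a)+\delta b$$
for some $a\in(I\otimes T)^1$ and $b\in\Der^0(\ol B,I\otimes P)$. Since $b$ is a
derivation into a square-zero ideal, $f-b$ is again a map of graded algebras.
The errors of $(z-a,f-b)$ are $u-da=0$ and $v-\rho(a)-\delta b=0$. This pair is
the required lift.
\end{proof}

\subsubsection{}\label{res}
\begin{stat}{Lemma}
Let $z\in\MC(\fm\otimes\Omega_n\otimes T)$ and let $B$ be a cell algebra over
$R$. A map $f:B\to P_z$ is a weak equivalence if and only if the induced map
$\ol B\to P$ is.
\end{stat}

\begin{proof}
$P_z$ is a submodule of $M=(R\otimes\Omega_n\otimes P,\,d+z)$ with acyclic
quotient $(\Omega_n/k)\otimes P$. Both $B$ and $M$ are graded free and flat, by
Lemma~\ref{flat}(1),(2). The reduction of $B\to M$ is the map $\ol B\to P$
followed by the weak equivalence $P\to\Omega_n\otimes P$. Apply
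Lemma~\ref{flat}(4).
\end{proof}

\subsection{The main theorem}

\subsubsection{}\label{main}
\begin{stat}{Theorem}
Let $X$ be a site, $\CO$ a sheaf of dg operads on $X$ over a field $k$ of
characteristic zero, and $A$ a sheaf of $\CO$-algebras whose cohomology sheaves
are bounded above. Let $P$ be a fibrant cofibrant algebra weakly equivalent to
$A$, and $T=\Der(P,P)$.

1. The functors $\cdef_A$ and $\cdel_T$ on $\dgar(k)$ are equivalent.

2. For any hypercover satisfying $(*)$, the map $T\to T_A$ is a
quasi-isomorphism of dg Lie algebras, and $\cdef_A$ is equivalent to
$\cdel_{T_A}$.
\end{stat}

\subsubsection{Proof of part 1}
Define a bisimplicial set $E(R)$ by
$$E(R)_{m,n}=\coprod_{B_0\to\dots\to B_m\text{ in }\CD_P(R)}
S_{B_m}(\fm\otimes\Omega_n).$$
Here $S_B$ is contravariant in $B$ by composition. Base change along $R\to R'$
takes $z$ to its image $z'$, and $f:B\to P_z$ to the induced map
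$R'\otimes_RB\to P_{z'}$. Remembering only the chain, or only $z$, we get maps
natural in $R$:
$$\CN\CD_P(R)\longleftarrow\operatorname{diag}E(R)\longrightarrow\Sigma_T(R).$$

For fixed $m$, the fibers of $E(R)_{m,\bullet}$ over the set $\CN_m\CD_P(R)$ are
the simplicial sets $S_{B_m}$. They are contractible by Lemma~\ref{key}.

For fixed $n$, consider the fiber of $E(R)_{\bullet,n}$ over
$z\in\Sigma_T(R)_n$. By Lemma~\ref{res} it is the nerve of the category of cell
algebras $B$ with a weak equivalence $B\to P_z$. It is contractible, since the
natural maps $B\leftarrow QB\to QP_z$ over $P_z$ join the identity functor to a
constant one.

By~\ref{quillen}, both arrows are weak equivalences. Proposition~\ref{comma}
completes the proof. \qed

\subsubsection{Proof of part 2}
Let $kV_\bullet$ be the chain complex of $V_\bullet$, and $K$ the cone of the
augmentation $kV_\bullet\to k$. The only property of hypercovers we use is that
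$K$ is acyclic \cite[V.7.3.2]{SGA}.

By~\ref{forms}, integration is a quasi-isomorphism
$T_A\to\Hom^\bullet(kV_\bullet,\CT)$. Its composition with the map from
$T=\Hom^\bullet(k,\CT)$ is induced by the augmentation. So we have to show that
$\Hom^\bullet(K,\CT)$ is exact.

This complex consists of the maps $K\otimes P\to P$ that are derivations in the
second variable. Hence it equals $\Der(P,M)$ for the $P$-module
$$M(U)=\Hom^\bullet(K\otimes kU,P).$$
By $(*)$, the acyclic complex $K\otimes kU$ is a bounded above complex of sums
of presheaves $kW$, $W\in X$, and so is a cell complex. Since $P$ is local, $M$
is pointwise exact. Then $\Der(P,M)$ is exact by Lemma~\ref{der}(2). The last
assertion follows from part~1 and~\ref{invariance}. \qed

\section{Examples}
\label{sec:ex}

\subsection{Schemes}

Let $S$ be any scheme over $k$, $X$ its Zariski site, $\CO$ the operad of
commutative algebras and $A$ the structure sheaf. The site has finite products
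and $A$ lies in degree zero, so both parts of Theorem~\ref{main} apply. No
finiteness or separation condition on $S$ is needed. The same holds for any
sheaf of algebras on $S$ placed in degree zero, quasi-coherent or not.

\subsection{A site without products}
\label{counter}

We justify the claim made in~\ref{star}. Let $k=\mathbb Q$ and let $X$ be the
five-element poset
$$Z<Y_1,Y_2<U_1,U_2,$$
with the topology in which $\{Y_1,Y_2\}$ covers each $U_i$. Sheaves on $X$ are
presheaves on $\{Z,Y_1,Y_2\}$, so there are enough points. The sheaf $U_2^a$ is
final, so the constant simplicial presheaf $V_\bullet=U_2$ is a hypercover of
dimension zero.

Let $\CO$ be the unit operad, whose algebras are complexes, and let $A$ be the
constant presheaf $k$, which is a sheaf. It is fibrant, since
$\Hom^\bullet(K,k)$ is dual to $K(Z)$. All the assumptions of \cite[3.5.5]{H}
are satisfied. The complex
$$P=(kZ\to kY_1\oplus kY_2\to kU_1\oplus kU_2)$$
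in degrees $-2,-1,0$, with generators $w,y_i,u_i$ and differential
$dw=y_1-y_2$, $dy_i=u_1-u_2$, resolves $k$ pointwise. So it is fibrant and
cofibrant, and $H^0(T)=H^0\Hom^\bullet(P,k)=k$.

For our hypercover, $T_A$ is the complex of endomorphisms of
$$P|_{U_2}=k\oplus N,\qquad
N=\bigl(kZ\to kY_1\oplus kY_2\to k(U_1\times U_2)\bigr).$$
The last arrow of $N$ has no section, because $y_1$ and $y_2$ have different
restrictions to $Z$. So $N$ is not contractible, and the projections onto the
two summands are linearly independent in $H^0(T_A)$.

For the dual numbers $R$, every component of $\Sigma_\fg(R)$ has fundamental
group $H^0(\fg)$. By Theorem~\ref{main}(1) the fundamental group of $\cdef_A(R)$
is $\mathbb Q$, while that of $\cdel_{T_A}(R)$ has dimension at least two.

\appendix
\section{Simplicial tools}
\label{app}

\subsection{Quoted results}

\subsubsection{Nerves {\rm\cite[\S1]{Q}}}
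\label{quillen}
A natural transformation induces a homotopy on nerves. A map of bisimplicial
sets that is a weak equivalence for each fixed value of one index induces a weak
equivalence of diagonals. Theorem~B reads as follows. Let $\beta:\CC\to\CW$ be a
functor such that each arrow $C\to C'$ induces a weak equivalence
$\CN(\beta/C)\to\CN(\beta/C')$. Then the canonical map from $\CN(\beta/C)$ to
the homotopy fiber of $\CN\beta$ at $C$ is a weak equivalence.

\subsubsection{Simplicial groupoids}
\label{DK}
The nerve identifies the homotopy theory of simplicial groupoids with that of
simplicial sets~\cite{DK4}. The nerve of a Dwyer--Kan localization of a category
is naturally weakly equivalent to the nerve of the category; see
\cite[4.3]{DK1} and \cite[2.2]{DK2}.

\subsubsection{Polynomial forms}
\label{forms}
The restriction $\Omega_n\to\Omega(\partial\Delta^n)$ is onto, and
$H^*(\Omega(K))=H^*(K,k)$ \cite{BG}. Integration from $\Omega_n$ to the cochains
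of $\Delta^n$ is a homotopy equivalence, with inverse and homotopies natural in
$[n]$ \cite{Du}. For a cosimplicial dg Lie algebra $\fg^\bullet$, the Lie algebra
$\Tot\fg^\bullet$ is the end of $\Omega_n\otimes\fg^n$. Hence integration is a
homotopy equivalence from $\Tot\fg^\bullet$ to the product total complex of
$\fg^\bullet$.

\subsubsection{Invariance}
\label{invariance}
A quasi-isomorphism of dg Lie algebras $\fg\to\fg'$ induces weak equivalences
$\Sigma_\fg(R)\to\Sigma_{\fg'}(R)$. This is \cite[Theorem~1.1]{DR} for the
filtration by powers of $\fm$. We use it only in part~2 of the theorem.

\subsection{Simplicial Deligne groupoid}

Let $G_n=\exp(\fm\otimes\Omega_n\otimes\fg)^0$. This group acts on
$\Sigma_\fg(R)_n$ by gauge transformations. The objects of $\cdel_\fg(R)$ are the
elements of $\MC(\fm\otimes\fg)$, and its $n$-morphisms $z\to z'$ are the
$\gamma\in G_n$ with $\gamma(z)=z'$. The following is \cite[3.2.1]{H2}; we recall
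the argument.

\subsubsection{}\label{deligne}
\begin{stat}{Lemma}
The functors $\CN\cdel_\fg$ and $\Sigma_\fg$ are equivalent.
\end{stat}

\begin{proof}
Any $z\in\Sigma_\fg(R)_n$ is gauge equivalent to its value $z_0$ at a vertex. To
see this, let $\Omega'\subset\Omega_n$ be the exact ideal of forms vanishing at
the vertex, and put $F^j=\fm^j\otimes\Omega'\otimes\fg$. If $z-z_0\in F^j$, it
is a cycle modulo $F^{j+1}$, hence congruent to $dy$ with $y\in F^j$. Then
$e^y(z)-z_0\in F^{j+1}$, and we continue by induction.

So in each degree $n$ the inclusion of $\cdel_\fg(R)$ into the action groupoid
of $G_n$ on $\Sigma_\fg(R)_n$ is an equivalence. The nerves of these action
groupoids form the bisimplicial set $(m,n)\mapsto G_n^m\times\Sigma_\fg(R)_n$.
The simplicial set $G_\bullet$ is contractible, because
$\Omega_n\to\Omega(\partial\Delta^n)$ is onto. Hence the inclusion of
$\Sigma_\fg(R)$ into the diagonal is a weak equivalence.
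\end{proof}

\begin{thebibliography}{DK4}

\bibitem[BG]{BG} A.~K.~Bousfield, V.~K.~A.~M.~Gugenheim, \emph{On PL de Rham
theory and rational homotopy type}, Mem. Amer. Math. Soc., no.~179 (1976).

\bibitem[DR]{DR} V.~Dolgushev, C.~Rogers, \emph{A version of the
Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra 430
(2015), 260--302.

\bibitem[Du]{Du} J.~Dupont, \emph{Simplicial de Rham cohomology and
characteristic classes of flat bundles}, Topology 15 (1976), 233--245.

\bibitem[DK1]{DK1} W.~Dwyer, D.~Kan, \emph{Simplicial localizations of
categories}, J. Pure Appl. Algebra 17 (1980), 267--284.

\bibitem[DK2]{DK2} W.~Dwyer, D.~Kan, \emph{Calculating simplicial
localizations}, J. Pure Appl. Algebra 18 (1980), 17--35.

\bibitem[DK3]{DK3} W.~Dwyer, D.~Kan, \emph{Function complexes in homotopical
algebra}, Topology 19 (1980), 427--440.

\bibitem[DK4]{DK4} W.~Dwyer, D.~Kan, \emph{Homotopy theory and simplicial
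groupoids}, Indag. Math. 46 (1984), 379--385.

\bibitem[GM]{GM} W.~Goldman, J.~Millson, \emph{The deformation theory of
representations of fundamental groups of compact K\"ahler manifolds}, Publ.
Math. IH\'ES 67 (1988), 43--96.

\bibitem[HS]{HS} S.~Halperin, J.~Stasheff, \emph{Obstructions to homotopy
equivalences}, Adv. Math. 32 (1979), 233--279.

\bibitem[H]{H} V.~Hinich, \emph{Deformations of sheaves of algebras}, Adv. Math.
195 (2005), 102--164. References are to the version arXiv:math/0310116.

\bibitem[H1]{H1} V.~Hinich, \emph{Descent of Deligne groupoids}, Internat. Math.
Res. Notices (1997), 223--239.

\bibitem[H2]{H2} V.~Hinich, \emph{Deformations of homotopy algebras}, Comm.
Algebra 32 (2004), 473--494. References are to the version arXiv:math/9904145.

\bibitem[Ho]{Ho} M.~Hovey, \emph{Model categories}, Amer. Math. Soc., 1999.

\bibitem[J]{J} J.~F.~Jardine, \emph{Simplicial presheaves}, J. Pure Appl.
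Algebra 47 (1987), 35--87.

\bibitem[MM]{MM} M.~Manetti, F.~Meazzini, \emph{Deformations of algebraic schemes
via Reedy--Palamodov cofibrant resolutions}, arXiv:1810.08570.

\bibitem[N]{N} J.~Nuiten, \emph{Koszul duality for Lie algebroids},
arXiv:1712.03442.

\bibitem[P]{P} J.~P.~Pridham, \emph{Derived derivations govern contraderived
deformations of dg algebras over dg (pr)operads}, arXiv:2503.05317.

\bibitem[Q]{Q} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes
in Math. 341 (1973), 85--147.

\bibitem[R]{R} C.~Rezk, \emph{Spaces of algebra structures and cohomology of
operads}, Ph.D. thesis, MIT, 1996.

\bibitem[SS]{SS} M.~Schlessinger, J.~Stasheff, \emph{Deformation theory and
rational homotopy type}, arXiv:1211.1647.

\bibitem[SGA]{SGA} M.~Artin, A.~Grothendieck, J.-L.~Verdier, \emph{Th\'eorie des
topos et cohomologie \'etale des sch\'emas} (SGA~4), Lecture Notes in Math. 269,
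270, 305.

\bibitem[Y]{Y} S.~Yalin, \emph{Function spaces and classifying spaces of algebras
over a prop}, Algebr. Geom. Topol. 16 (2016), 2715--2749.

\end{thebibliography}

\end{document}
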